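\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand*{\BA}{\mathbf{A}}
\newcommand*{\BC}{\mathbf{C}}
\newcommand*{\BJ}{\mathbf{J}}
\newcommand*{\BU}{\mathbf{U}}
\newcommand*{\BV}{\mathbf{V}}
\newcommand*{\BW}{\mathbf{W}}
\newcommand*{\Bf}{\mathbf{f}}
\newcommand*{\Bg}{\mathbf{g}}
\newcommand*{\CC}{\mathbb{C}}
\newcommand*{\NN}{\mathbb{N}}
\newcommand*{\Hilb}{\mathsf{Hilb}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\lin}{lin}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{On the existence of bicolimits of $C^*$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short construction of bicolimits for all diagrams of finitely additive $C^*$-categories, and for all proper diagrams of countably additive ones. The unrestricted existence theorem stated by Antoun and Voigt turns out to be false: we exhibit a coequaliser diagram with no bicolimit, and extend our construction to every diagram which has one. As an application we treat balanced tensor products.
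\end{abstract}

\maketitle

\section{Introduction}

Crossed products, amalgamated free products and many Cuntz--Pimsner algebras are colimits, provided that one lets diagrams commute only up to specified unitaries. The same holds for balanced tensor products of module categories. This leads to the question which diagrams of $C^*$-categories have a colimit in this weak sense, that is, a bicolimit.

Dell'Ambrogio \cite{D} constructed strict colimits of unital $C^*$-categories from generators and relations, and Bunke \cite{B} treated the non-unital case. Albandik and Meyer \cite{AM} proved, again using generators and relations, that every diagram of \emph{proper} $C^*$-correspondences has a bicolimit. They warned of difficulties in the non-proper case, and Meyer and Sehnem \cite{MS} expected existence to fail there. On the other hand, the main theorem of Antoun and Voigt \cite[Theorem 4.3]{AV} asserts that every diagram in the $2$-category $C^*\Lin$ of countably additive $C^*$-categories has a bicolimit. The $1$-morphisms of $C^*\Lin$ are nondegenerate functors into multiplier categories, so non-proper correspondences are allowed.

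Our purpose was to find a simpler proof of this theorem. We do not prove it as stated, because \emph{it is false as stated}. Two copies of the functor $-\otimes\ell^2$ on the category of separable Hilbert spaces have no bicoequaliser, see Theorem \ref{counterexample}.

What we prove instead is the following. Theorem \ref{main} gives a bicolimit, with the full universal property required in \cite{AV}, for every proper diagram, and slightly more generally for every \emph{weakly proper} one. It involves no restriction on the index category or on the $C^*$-categories. The weakly proper diagrams are precisely those with a universal cone consisting of proper functors, which is the kind of cone built in \cite{AV}. So Theorem \ref{main} covers every diagram for which that construction can succeed. The finitely additive result \cite[Theorem 4.6]{AV} follows at full strength. Finally, Theorem \ref{criterion} gives a necessary and sufficient condition for an arbitrary diagram to have a bicolimit, and constructs the bicolimit whenever there is one.

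The proof of Theorem \ref{main} is brief. We take the free $*$-category on the ingredients of a cone, impose no relations, and complete it in the supremum of the norms coming from all cones. The bicolimit is the additive completion of an ideal in this category. The cofibrant replacements, products of $C^*$-categories, strong limit cardinals and ind-categories of \cite{AV} are not needed, and the coherence axioms of the diagram are never used.

The closest precedents are \cite{AM} and \cite{D}. The properness hypothesis comes from the former, and universal norms on free $*$-categories from the latter. Adjoining one isomorphism for each object and each arrow of the diagram is Grothendieck's description of pseudocolimits of ordinary categories. Our ideal plays the role of the category $\langle t\rangle$ in \cite{AV}, and we follow \cite{AV} in adding sums and subobjects at the end.

The paper has five further sections. Section \ref{secprelim} recalls multipliers and cones, and proves the universal property of the additive completion. Section \ref{seccounter} contains the counterexample and locates the gap in \cite{AV}. The existence proof is in section \ref{secbicolim}, and relies only on section \ref{secprelim}. Arbitrary diagrams are the subject of section \ref{secgeneral}, and in section \ref{secbalanced} we draw the consequences for balanced tensor products.

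A few words on conventions are in order. Our $C^*$-categories are small and need not have identity morphisms. Functors between them are linear $*$-functors, and ideals are norm closed and stable under adjoints. Composition is written as juxtaposition, $[S]$ is the closed linear span of $S$, and $(e_\lambda)$ denotes an approximate identity of the relevant endomorphism algebra. Results in \cite{AV} are numbered as in the arXiv version, and none of them is used in our proofs.

\section{Preliminaries} \label{secprelim}

In this section we set up the framework, which is that of \cite{AV}.

\subsection{Multiplier categories}

We use the following standard facts, which are the categorical versions of familiar properties of multiplier algebras. See \cite{K}, \cite{V}, and the accounts in \cite[section 3]{BE} and \cite[section 2]{P}.

A $C^*$-category $\BV$ is an ideal in its multiplier category $M\BV$, a unital $C^*$-category with the same objects. If $\BV$ is an ideal in a unital $C^*$-category $\BU$, then composition defines a unital functor $\mu\colon\BU\to M\BV$ which is the identity on $\BV$. The strict topology on $M\BV(X,Y)$ is given by the seminorms $m\mapsto\|mh\|$ and $m\mapsto\|hm\|$ for morphisms $h$ in $\BV$. For this topology $M\BV(X,Y)$ is the completion of $\BV(X,Y)$, and $e_\lambda\to\id$. Passing to a full subcategory of $\BV$ containing $X$ and $Y$ changes neither $M\BV(X,Y)$ nor its strict topology.

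A functor $F\colon\BV\to M\BW$ is \emph{nondegenerate} if
$$
[F(\BV(X,X))\,\BW(FX,FX)]=\BW(FX,FX)
$$
for all $X$, or equivalently, if $F(e_\lambda)\to\id$ strictly. It then extends uniquely to a functor $M\BV\to M\BW$. The extension is unital and strictly continuous, and is again denoted by $F$. We call $F$ \emph{proper} if it maps $\BV$ into $\BW$. A natural transformation $\tau\colon F\Rightarrow G$ is a uniformly bounded family of multipliers $\tau(X)\colon FX\to GX$ such that $\tau(Y)F(g)=G(g)\tau(X)$ for all $g\in\BV(X,Y)$. By strict continuity this identity also holds for $g\in M\BV(X,Y)$.

\subsection{Additive completions}

A direct sum of objects $X_n$ is an object $X$ with multiplier isometries $v_n\colon X_n\to X$ whose range projections are orthogonal and add up strictly to $\id$. Nondegenerate functors preserve direct sums. Given another direct sum $w_n\colon Y_n\to Y$ and multipliers $m_n\colon X_n\to Y_n$ of norm at most $r$, we have
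$$
\Big\|\sum_{n\in S}w_nm_nv_n^*h\Big\|\le r\Big\|\sum_{n\in S}v_nv_n^*h\Big\|
$$
for all finite sets $S$, and likewise for the adjoints. Hence $\bigoplus m_n=\sum w_nm_nv_n^*$ converges strictly and has norm at most $r$.

A $C^*$-category is \emph{countably additive} if it has countable direct sums and every multiplier projection is of the form $vv^*$ for a multiplier isometry $v$. Such categories, nondegenerate functors $\BV\to M\BW$ and natural transformations form the $2$-category $C^*\Lin$. Unital $C^*$-categories which have finite direct sums and in which projections split, together with unital functors, form the $2$-category $C^*\lin$. An example in $C^*\Lin$ is (a small model of) the category $\Hilb_D$ of direct summands of $\ell^2\otimes D$ with compact operators as morphisms, where $D$ is a $C^*$-algebra. Its multipliers are the adjointable operators. We put $\Hilb=\Hilb_\CC$.

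The next lemma is routine, compare \cite{DT} for the finite case. We include the proof to keep our account self-contained.

\begin{lemma} \label{completion}
Every $C^*$-category $\BJ$ is a full subcategory of a category $\BJ^\sigma\in C^*\Lin$ with the following properties, for all $\BW\in C^*\Lin$.
\begin{itemize}
\item[a)] Every nondegenerate functor $\BJ\to M\BW$ extends to a nondegenerate functor $\BJ^\sigma\to M\BW$.
\item[b)] If $F,G\colon\BJ^\sigma\to M\BW$ are nondegenerate, then every natural transformation $F|_\BJ\Rightarrow G|_\BJ$ extends uniquely to a natural transformation $F\Rightarrow G$.
\end{itemize}
For unital $\BJ$ the same statement holds with $C^*\lin$ in place of $C^*\Lin$.
\end{lemma}

\begin{proof}
Represent $\BJ$ faithfully on Hilbert spaces \cite{GLR}. Let $\BJ'$ have as objects the families $X=(X_n)$ in $\BJ$ indexed by subsets of $\NN$, and as morphisms the operator norm limits of finitely supported matrices with entries in $\BJ$. Inclusions of subfamilies are multiplier isometries. They exhibit the concatenation of countably many families as their direct sum, as one sees on finitely supported matrices. In particular $X=\bigoplus X_n$.

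Let $\BJ^\sigma$ have as objects the pairs $(X,p)$ with $p\in M\BJ'(X,X)$ a projection, and morphism spaces $q\BJ'(X,Y)p$. Its multiplier spaces are $qM\BJ'(X,Y)p$. Hence projections split, and $(\bigoplus X^k,\bigoplus p_k)$ is a direct sum of the objects $(X^k,p_k)$. We have full inclusions $\BJ\subset\BJ'\subset\BJ^\sigma$.

a) Extend $F$ to $\BJ'$ by choosing direct sums $FX=\bigoplus FX_n$ and applying $F$ to matrix entries. This is contractive, since the square matrices supported on a fixed finite set form a $C^*$-algebra. It is nondegenerate, since this holds on each summand. Next choose isometries $v_p\colon F(X,p)\to FX$ with $v_pv_p^*=F(p)$, and send $g\colon(X,p)\to(Y,q)$ to $v_q^*F(g)v_p$. This functor is nondegenerate because $v_p^*F(pe_\lambda p)v_p\to\id$ strictly. If we make the trivial choices on $\BJ$, it extends $F$.

b) Since $F$ and $G$ preserve direct sums, an extension of $\tau$ must satisfy
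$$
\tau(X)=\bigoplus\tau(X_n),\qquad \tau(X,p)=G(j_p)^*\tau(X)F(j_p),
$$
where $j_p\colon(X,p)\to X$ is the isometry given by $p$. These formulas define a uniformly bounded family. It is natural for finitely supported matrices, and hence on $\BJ'$. Naturality for $g\colon(X,p)\to(Y,q)$ follows from naturality for $j_qgj_p^*$.

For $C^*\lin$ use finite families throughout.
\end{proof}

\subsection{Diagrams and cones}

Let $I$ be a small category. An $I$-diagram $\iota$ in $C^*\Lin$ consists of categories $\BV_i\in C^*\Lin$ for $i\in I$, nondegenerate functors $\iota_a\colon\BV_i\to M\BV_j$ for the arrows $a\colon i\to j$, and unitary natural isomorphisms $\iota_{b,a}\colon\iota_b\iota_a\Rightarrow\iota_{ba}$ and $\iota_i\colon\id\Rightarrow\iota_{1_i}$ satisfying the axioms of a pseudofunctor.

A \emph{cone} $\Bf$ with vertex $\BW\in C^*\Lin$ is a transformation from $\iota$ to the constant diagram $\Delta(\BW)$. It consists of nondegenerate functors $\Bf_i\colon\BV_i\to M\BW$ and unitary natural isomorphisms $\Bf_a\colon\Bf_i\Rightarrow\Bf_j\iota_a$ such that
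\begin{equation} \label{cone}
\Bf_{ba}(V)=\Bf_k(\iota_{b,a}(V))\,\Bf_b(\iota_aV)\,\Bf_a(V),\qquad \Bf_{1_i}(V)=\Bf_i(\iota_i(V))
\end{equation}
for $a\colon i\to j$, $b\colon j\to k$ and $V\in\BV_i$. A modification $\Gamma\colon\Bf\Rightarrow\Bg$ is a uniformly bounded family of natural transformations $\Gamma_i\colon\Bf_i\Rightarrow\Bg_i$ with
$$
\Gamma_j(\iota_aV)\,\Bf_a(V)=\Bg_a(V)\,\Gamma_i(V).
$$
Cones and modifications form a unital $C^*$-category $[I,C^*\Lin](\iota,\Delta(\BW))$. By polar decomposition, isomorphic cones are unitarily isomorphic.

\begin{definition}
A bicolimit of $\iota$ is a category $\BC\in C^*\Lin$ together with a cone $T$ with vertex $\BC$ such that
\begin{equation} \label{universal}
C^*\Lin(\BC,\BW)\to[I,C^*\Lin](\iota,\Delta(\BW)),\qquad F\mapsto FT,
\end{equation}
is an equivalence for every $\BW\in C^*\Lin$.
\end{definition}

Pseudonaturality in $\BW$ is automatic, since precomposition commutes with postcomposition. The same definitions apply in $C^*\lin$.

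\section{A diagram without a bicolimit} \label{seccounter}

Albandik and Meyer \cite{AM} identify the coequaliser of two copies of the correspondence $\CC^n$ with Brown's universal $C^*$-algebra of a unitary $n\times n$-matrix, whose character space is $U(n)$. In this section we take $n=\infty$, and exploit that the unitary group $U(\ell^2)$ is not locally compact in the strong topology.

\begin{theorem} \label{counterexample}
Let $I$ consist of two parallel arrows $a,b\colon0\to1$ and identities. The strict $I$-diagram in $C^*\Lin$ given by
$$
\BV_0=\BV_1=\Hilb,\qquad\iota_a=\iota_b=-\otimes\ell^2
$$
has no bicolimit.
\end{theorem}

\begin{proof}
View the standard basis vectors of $\ell^2=\CC\otimes\ell^2$ as isometries $\delta_n\colon\CC\to\ell^2$. For a cone $\Bf$ with vertex $\BW$ put $X(\Bf)=\Bf_1(\CC)$, and define multipliers of this object by
$$
u_{mn}(\Bf)=\Bf_1(\delta_m)^*\,\Bf_b(\CC)\,\Bf_a(\CC)^*\,\Bf_1(\delta_n).
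$$
They satisfy $u_{mn}(F\Bf)=F(u_{mn}(\Bf))$ and are intertwined by modifications. The series $\sum_m\Bf_1(\delta_m)\Bf_1(\delta_m)^*$ converges strictly because $\Bf_1$ is nondegenerate. Hence
\begin{equation} \label{decay}
\lim_{m\to\infty}\|u_{mn}(\Bf)\,c\|=0\qquad\text{for all $n$ and all $c\in\BW(X(\Bf),X(\Bf))$.}
\end{equation}

Let $K$ be a compact metric space and $v\colon K\to U(\ell^2)$ a strongly continuous map. We obtain a cone $\Bf^v$ with vertex $\Hilb_{C(K)}$ by setting
$$
\Bf^v_1(H)=C(K,H),\qquad\Bf^v_0(H)=C(K,H\otimes\ell^2),\qquad\Bf^v_a=\id,\qquad\Bf^v_b(H)=\id_H\otimes v,
$$
where all operators act pointwise. Then $X(\Bf^v)=C(K)$, and $u_{mn}(\Bf^v)$ is multiplication by $k\mapsto\langle\delta_m,v(k)\delta_n\rangle$. Write $\Bf^1$ for the cone with vertex $\Hilb$ obtained when $K$ is a point and $v=1$.

Suppose that $(\BC,T)$ is a bicolimit, and let $X=X(T)$. Choose $F\colon\BC\to M\Hilb$ with $FT\cong\Bf^1$. The space $FX$ is one-dimensional and $F$ is nondegenerate, so there is $c\in\BC(X,X)$ with $F(c)=1$. By \eqref{decay} we can pick for each $n$ an index $m(n)>n$ such that
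$$
\|u_{m(n),n}(T)\,c\|\le\tfrac12.
$$
Let $v(n)$ be the unitary which exchanges $\delta_n$ and $\delta_{m(n)}$ and fixes the other basis vectors. Then $v(n)\to1$ strongly. Setting $v(\infty)=1$ we get a strongly continuous map on $K=\NN\cup\{\infty\}$.

Choose $G\colon\BC\to M\Hilb_{C(K)}$ and a unitary isomorphism $GT\cong\Bf^v$. This identifies $GX$ with $C(K)$, and $G(c)$ with multiplication by some $d\in C(K)$. The function $u_{m(n),n}(\Bf^v)$ takes the value $1$ at $n$, so
$$
|d(n)|\le\|G(u_{m(n),n}(T)\,c)\|\le\tfrac12\qquad\text{for all }n\in\NN.
$$
Now let $E\colon\Hilb_{C(K)}\to\Hilb$ take the fibre at $\infty$. Then $EGT\cong E\Bf^v\cong\Bf^1\cong FT$, and so $EG\cong F$ because \eqref{universal} is fully faithful. Thus the scalars $EG(c)=d(\infty)$ and $F(c)=1$ agree. This contradicts the continuity of $d$.
\end{proof}

The example shows where the proof of \cite[Theorem 4.3]{AV} breaks down. That proof forms a product $t$ of many cones, takes the $C^*$-category $\langle t\rangle$ generated by $t$ inside the multiplier category of the vertex, and asserts that the corestrictions $t_i\colon\BV_i\to\langle t\rangle$ are nondegenerate. For our diagram $\langle t\rangle$ contains $t_a(\CC)t_0(\id_\CC)t_a(\CC)^*$, which is the identity of $t_1(\ell^2)$. Nondegeneracy would therefore force the series $\sum_mt_1(\delta_m\delta_m^*)$ of nonzero projections to converge in norm.

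\section{Bicolimits of proper diagrams} \label{secbicolim}

This section contains the existence proof. We begin with a construction which makes sense for any $I$-diagram $\iota$ in $C^*\Lin$.

Consider the graph whose vertices are the pairs $(i,V)$ with $V\in\BV_i$, and whose edges are symbols
$$
t_i(m)\colon(i,V)\to(i,V'),\qquad t_a(V)\colon(i,V)\to(j,\iota_aV)
$$
for $m\in M\BV_i(V,V')$ and $a\colon i\to j$. The free unital $*$-category on this graph has as morphisms the linear combinations of composable words in the edges and their formal adjoints. A cone $\Bf$ with vertex $\BW$ defines a unital functor $\hat\Bf$ from this category to $M\BW$ by
$$
(i,V)\mapsto\Bf_i(V),\qquad t_i(m)\mapsto\Bf_i(m),\qquad t_a(V)\mapsto\Bf_a(V).
$$
Put
$$
\|w\|=\sup_\Bf\|\hat\Bf(w)\|,
$$
where $\Bf$ runs over all cones with all vertices. Although the cones form a proper class, this is the supremum of a set of real numbers. The set is nonempty because there is a zero cone, and bounded because $\|\Bf_i(m)\|\le\|m\|$ and $\|\Bf_a(V)\|\le1$.

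Let $\BU$ be the Hausdorff completion. It is a unital $C^*$-category. Indeed, submultiplicativity and the $C^*$-identity pass to the supremum, and so does the inequality $\|r-w^*w\|\le r$ for $r\ge\|w\|^2$, which expresses positivity of $w^*w$.

The functors $\hat\Bf$ extend to $\BU$ and are jointly faithful. Therefore \emph{every identity between the generators which holds in all cones holds in $\BU$}. In particular the $t_i\colon M\BV_i\to\BU$ are unital functors, and the $t_a\colon t_i\Rightarrow t_j\iota_a$ are unitary, natural and satisfy \eqref{cone}. What is missing is nondegeneracy on $\BV_i$, and we obtain it by passing to an ideal. For $x=(i,V)$ consider the $C^*$-subalgebra
$$
A_x=t_i(\BV_i(V,V))\subset\BU(x,x).
$$

\begin{prop} \label{ideal}
Let $\BJ\subset\BU$ be an ideal such that
\begin{itemize}
\item[a)] $[A_x\BJ(x,x)]=\BJ(x,x)$ for all $x$,
\item[b)] $\hat\Bf|_\BJ$ is nondegenerate for every cone $\Bf$.
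\end{itemize}
Then $\BJ^\sigma$ together with $T=\mu t$ is a bicolimit of $\iota$, where $\mu\colon\BU\to M\BJ\subset M\BJ^\sigma$ is the canonical functor.
\end{prop}

\begin{proof}
By a) the functors $T_i=\mu t_i|_{\BV_i}$ are nondegenerate. Their extensions to $M\BV_i$ are the functors $\mu t_i$, by uniqueness. Hence $T$, with $T_a(V)=\mu(t_a(V))$, is a cone.

Let $\Bf$ be a cone with vertex $\BW$. By b) and Lemma \ref{completion} we can extend $\hat\Bf|_\BJ$ to a nondegenerate functor $F\colon\BJ^\sigma\to M\BW$. For $w\in\BU(x,y)$ and $\psi\in\BJ(x,x)$ we have
$$
F(\mu(w))F(\psi)=F(w\psi)=\hat\Bf(w)F(\psi).
$$
So $F\mu=\hat\Bf$ by nondegeneracy, and thus $FT=\Bf$. Hence \eqref{universal} is surjective on objects.

Let $F,G\colon\BJ^\sigma\to M\BW$ be nondegenerate. By definition, a modification $FT\Rightarrow GT$ is a uniformly bounded family of multipliers $\Gamma_x\colon Fx\to Gx$ such that
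\begin{equation} \label{intertwine}
\Gamma_y\,F(\mu(w))=G(\mu(w))\,\Gamma_x
\end{equation}
for every generator $w\colon x\to y$. Since $t_i(m)^*=t_i(m^*)$ and $t_a(V)^*=t_a(V)^{-1}$, this identity extends to the adjoints of the generators, and then to all of $\BU$. In particular it holds on $\BJ$, so $\Gamma$ is a natural transformation $F|_\BJ\Rightarrow G|_\BJ$. By Lemma \ref{completion} it comes from a unique natural transformation $F\Rightarrow G$. Hence \eqref{universal} is fully faithful.
\end{proof}

It remains to find such an ideal.

\begin{definition}
The diagram $\iota$ is proper if all functors $\iota_a$ are proper. It is weakly proper if for all $a\colon i\to j$ and $g\in\BV_i(V,V)$ there is $h\in\BV_j(\iota_aV,\iota_aV)$ such that $\Bf_j(\iota_a(g))=\Bf_j(h)$ for every cone $\Bf$.
\end{definition}

A proper diagram is weakly proper, since one can take $h=\iota_a(g)$.

\begin{theorem} \label{main}
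Let $I$ be a small category. Every proper $I$-diagram in $C^*\Lin$ has a bicolimit. More precisely, an $I$-diagram has a bicolimit $(\BC,T)$ with all functors $T_i$ proper if and only if it is weakly proper.
\end{theorem}

\begin{proof}
Assume that $\iota$ is weakly proper. We claim that
\begin{equation} \label{commute}
wA_x\subset[A_y\BU(x,y)]\qquad\text{for all }w\in\BU(x,y).
\end{equation}
This property is stable under composition, linear combinations and limits, so it suffices to check it for the generators and their adjoints. Let $g\in\BV_i(V,V)$ and $h\in\BV_j(\iota_aV,\iota_aV)$, and write $u=t_a(V)$. Then
\begin{align*}
t_i(m)\,t_i(g)&=\lim t_i(e_\lambda)\,t_i(mg),\\
u\,t_i(g)&=t_j(\iota_a(g))\,u,\\
u^*\,t_j(h)&=\lim u^*\,t_j(\iota_a(e_\lambda)h)=\lim t_i(e_\lambda)\,u^*\,t_j(h).
\end{align*}
In the second line $t_j(\iota_a(g))$ lies in $A_{(j,\iota_aV)}$ by weak properness, and in the third line we used that $\iota_a$ is nondegenerate. This proves \eqref{commute}.

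Taking adjoints gives the opposite inclusion, so we may put
$$
\BJ(x,y)=[\BU(x,y)A_x]=[A_y\BU(x,y)].
$$
The two descriptions show that $\BJ$ is an ideal. The second one gives condition a) of Proposition \ref{ideal}. Since $A_x\subset\BJ(x,x)$, condition b) follows from nondegeneracy of the $\Bf_i$, and the $T_i$ are proper. So $\BJ^\sigma$ is a bicolimit of the required kind.

Conversely, let $(\BC,T)$ be a bicolimit with all $T_i$ proper, and let $g\in\BV_i(V,V)$. Then $T_j(\iota_a(g))=T_a(V)T_i(g)T_a(V)^*$ belongs to $\BC$, so it is the norm limit of $T_j(e_\lambda\iota_a(g))$. As $*$-homomorphisms have closed range, it equals $T_j(h)$ for some $h\in\BV_j(\iota_aV,\iota_aV)$. Every cone $\Bf$ is isomorphic to one of the form $FT$, and hence satisfies $\Bf_j(\iota_a(g))=\Bf_j(h)$.
\end{proof}

In the finitely additive setting no hypothesis is needed.

\begin{theorem} \label{finite}
Let $I$ be a small category. Every $I$-diagram in $C^*\lin$ has a bicolimit in $C^*\lin$.
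\end{theorem}

\begin{proof}
Construct $\BU$ from the cones with vertices in $C^*\lin$. Each $A_x$ contains $\id_x$, so $\BJ=\BU$ satisfies a) and b). The proof of Proposition \ref{ideal} applies, using the finite version of Lemma \ref{completion}.
\end{proof}

\section{Bicolimits of arbitrary diagrams} \label{secgeneral}

A diagram which is not weakly proper may still have a bicolimit. For instance, the diagram consisting of the single arrow $-\otimes\ell^2$ has its target as a bicolimit. In this section we show that the construction of Proposition \ref{ideal} produces every bicolimit which exists, once $\BU$ is suitably enlarged.

Let $\iota$ be any $I$-diagram in $C^*\Lin$. The \emph{cone topology} on $\BU(x,y)$ is the coarsest topology which makes all maps $\hat\Bf$ continuous for the strict topologies. It is locally convex and Hausdorff. Since multiplier spaces are strictly complete, the maps $\hat\Bf$ extend to the completion and define its topology. Taking adjoints of multipliers is strictly continuous, and composition is separately strictly continuous. Hence these operations extend from $\BU$ to the completions, one variable at a time, and are preserved by all $\hat\Bf$.

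Let $\overline\BU(x,y)$ consist of the elements $\phi$ of the completion for which $\|\phi\|=\sup_\Bf\|\hat\Bf(\phi)\|$ is finite. A norm Cauchy sequence converges in the cone topology, and hence in norm, because closed balls of multipliers are strictly closed. So $\overline\BU$ is a unital $C^*$-category containing $\BU$. Condition a) of Proposition \ref{ideal} passes to closed sums of ideals. There is therefore a largest ideal $\BJ_{\max}\subset\overline\BU$ satisfying it.

\begin{theorem} \label{criterion}
An $I$-diagram in $C^*\Lin$ has a bicolimit if and only if $\hat\Bf|_{\BJ_{\max}}$ is nondegenerate for every cone $\Bf$. In this case $\BJ_{\max}^\sigma$ is a bicolimit.
\end{theorem}

\begin{proof}
Assume the condition, put $\BJ=\BJ_{\max}$, and repeat the proof of Proposition \ref{ideal} with $\mu\colon\overline\BU\to M\BJ$. The inclusion $\BJ\subset\BU$ was used there only to pass from \eqref{intertwine} on $\BU$ to naturality on $\BJ$. Since $F$ and $G$ are strictly continuous, it is enough to show that every $\phi\in\BJ(x,y)$ lies in the strict closure of $\mu(\BU(x,y))$.

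Choose $w_\alpha\in\BU(x,y)$ converging to $\phi$ in the cone topology. As $T$ is a cone, $\mu(w_\alpha)=\hat T(w_\alpha)$ converges strictly to $\hat T(\phi)$. For $\psi\in\BJ(x,x)$ the net $w_\alpha\psi$ therefore converges in norm to $\hat T(\phi)\psi$, while it converges to $\phi\psi$ in the cone topology. So $\hat T(\phi)=\phi$, as required.

Conversely, let $(\BC,T)$ be a bicolimit. Every $\hat\Bf$ is unitarily conjugate to $F\hat T$ for some strictly continuous and contractive $F$. Hence the cone topology and the norm of $\overline\BU$ are induced by $\hat T$ alone. Writing $X=\hat Tx$ and $Y=\hat Ty$, it follows that $\hat T$ identifies $\overline\BU(x,y)$ with the strict closure of $\hat T(\BU(x,y))$ in $M\BC(X,Y)$. We show that this closure is all of $M\BC(X,Y)$.

Let $\omega$ be a strictly continuous functional on $M\BC(X,Y)$ which vanishes on $\hat T(\BU(x,y))$. Complete the finitely supported matrices indexed by all objects of $\BC$ to a $C^*$-algebra. The restriction of $\omega$ to the corner $\BC(X,Y)$ extends to a bounded functional on this algebra, and is thus a coefficient of a nondegenerate representation. We obtain a category $\BW\in C^*\Lin$ of Hilbert spaces and compact operators, a nondegenerate functor $\pi\colon\BC\to M\BW$, and vectors $\xi\in\pi X$, $\eta\in\pi Y$ such that
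$$
\omega(m)=\langle\eta,\pi(m)\xi\rangle
$$
for $m\in\BC(X,Y)$. By strict continuity this holds for all $m\in M\BC(X,Y)$.

For $z\in\BU$ let $p_z$ be the projection onto $[\pi\hat T(\BU(x,z))\xi]$. Then $p_x\xi=\xi$ and $p_y\eta=0$. This family of subspaces is invariant under the $*$-category $\BU$, so the $p_z$ form a modification $\pi T\Rightarrow\pi T$. Since \eqref{universal} is full, they are components of a natural transformation $\pi\Rightarrow\pi$. Therefore
$$
\omega(m)=\langle\eta,\pi(m)p_x\xi\rangle=\langle\eta,p_y\pi(m)\xi\rangle=0
$$
for all $m$. By the Hahn--Banach theorem $\hat T\colon\overline\BU(x,y)\to M\BC(X,Y)$ is bijective.

The preimages of the spaces $\BC(X,Y)$ form an ideal in $\overline\BU$. It satisfies a) because the $T_i$ are nondegenerate, so it is contained in $\BJ_{\max}$. Each $\hat\Bf\cong F\hat T$ is nondegenerate on this ideal because $F$ is nondegenerate, and hence also on $\BJ_{\max}$.
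\end{proof}

\section{Balanced tensor products} \label{secbalanced}

In this final section we turn to the main application of bicolimits in \cite{AV}. Let $\BA$ be a countably additive $C^*$-tensor category, with a right module category $\BV_1$ and a left module category $\BV_2$ in $C^*\Lin$, as defined in \cite[section 5]{AV}. The actions are nondegenerate bilinear $*$-functors $\BV_1\times\BA\to M\BV_1$ and $\BA\times\BV_2\to M\BV_2$. We call them proper if they take values in $\BV_1$ and $\BV_2$.

A balanced functor is a nondegenerate bilinear $*$-functor $\Bf\colon\BV_1\times\BV_2\to M\BW$ with natural unitaries
$$
\beta_{V,Z,V'}\colon\Bf(V\otimes Z,V')\to\Bf(V,Z\otimes V')
$$
satisfying a pentagon identity. As in the linear case, $\Bf$ extends uniquely to $M\BV_1\times M\BV_2$. Morphisms of balanced functors are natural transformations commuting with these unitaries. A balanced tensor product is a balanced functor which is universal in the sense of \eqref{universal}. Our method constructs it directly, with no need for a bar complex.

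\begin{theorem}
If both actions are proper, then the balanced tensor product $\BV_1\boxtimes_\BA\BV_2$ exists in $C^*\Lin$.
\end{theorem}

\begin{proof}
Construct $\BU$ as in section \ref{secbicolim}, with objects the pairs $x=(V,V')$, with generators $t(m,m')$ for multipliers $m,m'$ and $\beta_{V,Z,V'}$, and with the supremum taken over all balanced functors. Let $A_x$ be the closed span of the $t(g,g')$ with $g\in\BV_1(V,V)$ and $g'\in\BV_2(V',V')$.

Property \eqref{commute} holds for $t(m,m')$ as before. Let $(e),(k),(e')$ be approximate identities for $V,Z,V'$, and let $h,h'$ be endomorphisms of $V\otimes Z$ in $\BV_1$ and of $V'$ in $\BV_2$. Then
$$
\beta\,t(h,h')=\lim\beta\,t(e\otimes k,e')\,t(h,h')=\lim t(e,k\otimes e')\,\beta\,t(h,h')
$$
for $\beta=\beta_{V,Z,V'}$, and $k\otimes e'$ lies in $\BV_2$ by properness. So \eqref{commute} holds for $\beta$, and by symmetry for $\beta^*$. As in Theorem \ref{main} we obtain an ideal $\BJ(x,y)=[A_y\BU(x,y)]$ satisfying a) and b). The proof of Proposition \ref{ideal}, read with balanced functors in place of cones, shows that $\BJ^\sigma$ is a balanced tensor product.
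\end{proof}

Some hypothesis is needed here as well, contrary to \cite[Theorem 5.10]{AV}.

\begin{prop}
There is a countably additive $C^*$-tensor category $\BA$ acting on $\Hilb$ from both sides such that $\Hilb\boxtimes_\BA\Hilb$ does not exist.
\end{prop}

\begin{proof}
Let $\BA=\Hilb_{c_0(\NN_0)}$ be the category of graded separable Hilbert spaces $Z=(Z_r)_{r\ge0}$ with the graded tensor product. It acts on $\Hilb$ from both sides through the unitary tensor functor $\Phi(Z)=\bigoplus_rZ_r\otimes(\ell^2)^{\otimes r}$. Let $L$ be $\CC$ placed in degree one, so that $\Phi(L)=\ell^2$. For a balanced functor $\Bf$ put
$$
X(\Bf)=\Bf(\CC,\CC),\qquad u_{mn}(\Bf)=\Bf(\id,\delta_m)^*\,\beta_{\CC,L,\CC}\,\Bf(\delta_n,\id).
$$
These multipliers are compatible with postcomposition and with morphisms of balanced functors, and they satisfy \eqref{decay} by nondegeneracy of $\Bf$.

Every $v\in U(\ell^2)$ defines a monoidal automorphism $\bigoplus_r\id\otimes v^{\otimes r}$ of $\Phi$. A strongly continuous map $v\colon K\to U(\ell^2)$ therefore gives a balanced functor $\Bf^v(H,H')=C(K,H\otimes H')$, where $\beta$ applies these automorphisms pointwise on $C(K,H\otimes\Phi(Z)\otimes H')$. We have $X(\Bf^v)=C(K)$ and $u_{mn}(\Bf^v)=\langle\delta_m,v(\cdot)\delta_n\rangle$, and the fibre of $\Bf^v$ at $k$ is $\Bf^{v(k)}$. These are the only properties of cones used in the last two paragraphs of the proof of Theorem \ref{counterexample}, so a universal balanced functor leads to the same contradiction.
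\end{proof}

\end{document}
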